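# Orbits and stabilizers of tame group actions, and the symmetries and moduli of transitive Courant algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a constant rank theorem for orbit maps in the Nash–Moser category. For groups with a smooth tame evolution map, an orbit map is a split linear map in suitable charts if and only if its derivative at the identity has a tame generalized inverse. The stabilizer is then a tame Lie subgroup. As an application we prove the conjecture of Cortés and Pilatus that the autoequivalences and the exact autoequivalences of any transitive Courant algebroid over a compact manifold form tame Lie groups. The exact ones need not form a closed subgroup. We also show that the symmetries of a compact generalized complex manifold form a tame Lie group, and we construct a complete Kuranishi family in which the Courant algebroid and the generalized complex structure vary together.

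## 1 Introduction

Moduli problems in generalized geometry are posed up to autoequivalences of a Courant algebroid. For exact Courant algebroids, Gualtieri [Gu] constructed a Kuranishi family of generalized complex structures. Cortés and Pilatus [CP2] extended his theorem to $\mathcal G$-flat transitive Courant algebroids, working in Hamilton's category of tame Fréchet spaces [Ha].

Their proof needs Lie group structures on the autoequivalences and on the exact autoequivalences. Such structures were known for exact and odd exact Courant algebroids by Rubio and Tipler [RT], and a tame one on the autoequivalences in the exact case by Heck [He]. Cortés and Pilatus construct them in the $\mathcal G$-flat case and conjecture that they exist for all transitive Courant algebroids.

The autoequivalences form the stabilizer of a geometric structure in a larger group. The conjecture is therefore related to a basic problem of infinite-dimensional Lie theory: when is a stabilizer a Lie subgroup [Ne, Problem IX.3.b]? In finite dimensions one applies the constant rank theorem to the orbit map. In the tame category this argument breaks down. The derivatives of the orbit map at different points are conjugate, but the conjugating operators are not close to the identity in operator norm. Complements chosen at one point need not remain complements nearby, as the Nash–Moser theorem would require.

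Our main result shows that a hypothesis at one point suffices. A tame linear map $a$ *splits* if $aKa=a$ for some tame linear map $K$. A tame Lie group is *tamely regular* if its evolution map is smooth tame (Definition 2.1). Diffeomorphism groups of compact manifolds are examples.

**Theorem A** (cf. Theorem 3.1). *Let a tamely regular Lie group $G$ act smooth tamely on a tame manifold, and let $x$ be a point. The orbit map $g\mapsto gx$ takes the form $(m,h)\mapsto(m,0)$ in smooth tame charts if and only if its derivative at the identity splits. In this case $G_x$ is a tamely regular Lie subgroup, $G\to G/G_x$ is a principal bundle, and the orbit is an immersed tame submanifold.*

We assume neither ellipticity nor properness. The stabilizer and the normal space to the orbit may both be infinite-dimensional, and $K$ may lose any finite number of derivatives. The charts also show that infinitesimal rigidity implies rigidity, with a smooth tame choice of equivalence (Theorem 3.2).

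For Courant algebroids, Theorem A reduces everything to linear Hodge theory.

**Theorem B** (cf. Theorem 4.1 and Section 6). *Let $E$ be a transitive Courant algebroid over a compact manifold.*

1. *The autoequivalences of $E$ form a tame Lie group acting smooth tamely on $\Gamma(E)$.*
2. *The exact autoequivalences form a normal immersed tame Lie subgroup of finite codimension, whose Lie algebra consists of the inner derivations. This subgroup need not be closed, even for exact $E$.*
3. *The autoequivalences preserving a generalized complex structure form a tame Lie group. Its Hamiltonian subgroup is immersed and has finite codimension.*

Parts 1 and 2 prove the conjecture. Without transitivity, part 1 fails. In part 3 there is no assumption on the type change locus, so the underlying Poisson structure may be singular.

Finally, we let the Courant algebroid itself vary. The relevant cohomology $H^\bullet(E,\mathcal J)$ is finite-dimensional and is defined in Section 4.3.

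**Theorem C** (cf. Theorem 5.1). *Let $\mathcal J$ be a generalized complex structure on $E$. Near the given pair, the space of all pairs consisting of a Courant structure and a generalized complex structure is homeomorphic to $U\times\phi^{-1}(0)$. Here $U$ is open in a tame space, $\phi$ is an analytic map from a neighborhood of $0\in H^2(E,\mathcal J)$ to $H^3(E,\mathcal J)$, and the pairs in each $U\times\{t\}$ are equivalent. The family over $\phi^{-1}(0)$ is locally complete, whether or not $\phi$ vanishes.*

Several special cases of Theorem A are known. Open orbits and orbits of finite codimension go back to Moser [Mo] and Sergeraert [Se]; see also Maksymenko [Ma]. For proper actions, whose stabilizers are compact, Diez and Rudolph [DR1] use a generalized inverse at one point to show that orbits are submanifolds. Their normal form theorems [DR2] assume that a stabilizer is a Lie subgroup and impose conditions on a whole family of operators. Omori's Frobenius theorem [Om], used in [RT], needs estimates without loss of derivatives.

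Rigidity theorems based on tame homotopy operators at one point are due to Miranda, Monnier and Zung [MMZ] and to Wang [Wa]. What Theorem 3.2 adds, for tamely regular groups, is smooth dependence and the case of nonzero cohomology. Frégier and Zambon [FZ] described the simultaneous deformations of Theorem C by an $L_\infty$-algebra.

The proof of Theorem A uses a substitute for the exponential map. We split a Lie algebra element into frequency blocks and flow along them in increasing order. The derivative of the resulting map is the identity plus a term in which only high frequencies of the base point meet low frequencies of the variation. That term is smoothing, so a Neumann series inverts the derivative. Separating frequencies in this way is the idea behind Bony's paraproducts [Bo], which Hörmander [Hö] related to the Nash–Moser theorem.

**Outline.** Section 2 constructs the charts, and Section 3 proves Theorem A. Section 4 treats the groups of Theorem B, and Section 5 proves Theorem C. Section 6 contains the two counterexamples. The appendix verifies tame regularity for the group we need.

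## 2 Charts on tame Lie groups

In this section we introduce a class of small smoothing perturbations. We use it to build charts adapted to a given decomposition of the Lie algebra.

### 2.1 Conventions

We follow [Ha]. A tame space is a tame direct summand of the space $\Sigma(B)$ of sequences in a Banach space $B$ with $\|f\|_k=\sum_i e^{ik}|f_i|<\infty$ for all $k$. Tame direct summands of tame spaces are tame, and $\|\cdot\|_k$ is a norm for large $k$. By increasing the loss $r$, we arrange that all estimates hold for every $k\ge0$.

A *tame submanifold* is locally a tame direct summand in smooth tame charts. A *tame Lie subgroup* is a subgroup which is a tame submanifold. We say *immersed* if the inclusion is only locally an isomorphism onto a tame submanifold.

We use four facts.

**(H1)** Let $P$ be a smooth tame map between open subsets of tame spaces. If $DP$ is everywhere invertible with a smooth tame family of inverses, then $P$ has smooth tame local inverses [Ha, Thm III.1.1.1].

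**(H2)** If a smooth tame family of invertible linear maps has a continuous tame family of inverses, then the latter is smooth tame [Ha, Thm II.3.1.1].

**(H3)** For smooth tame families $S(q)$ of linear maps and $B(q)$ of bilinear maps, rescaling the tame estimates gives, for $q$ near $0$,
$$\|S(q)u\|_k\le C_k\big(\|u\|_{k+r}+\|q\|_{k+r}\|u\|_r\big),$$
$$\|B(q)\{\eta,u\}\|_k\le C_k\big(\|q\|_{k+r}\|\eta\|_r\|u\|_r+\|\eta\|_{k+r}\|u\|_r+\|\eta\|_r\|u\|_{k+r}\big).$$

**(H4)** Let $P$ be smooth tame, and let $\ell_t$, $t\in[0,1]$, be a continuous family of linear maps satisfying tame estimates uniformly in $t$. Then $p\mapsto\int_0^1P(\ell_tp)\,dt$ is smooth tame where defined. To see this, differentiate under the integral and cover the compact curve $\ell_tp$ by finitely many neighborhoods on which tame estimates hold. In particular, Taylor remainders are smooth tame.

For a tame space $\mathcal F$, let $\mathcal{PF}=C^\infty([0,1],\mathcal F)$, graded by $\|\gamma\|_k=\max_{\mu+l\le k}\sup_t\|\partial_t^\mu\gamma(t)\|_l$. The head and the tail of a curve are
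$$\gamma^{\le t}(\tau)=t\,\gamma(t\tau),\qquad \gamma^{\ge t}(\tau)=(1-t)\,\gamma(t+(1-t)\tau).$$

**Definition 2.1.** A tame Lie group $G$ is *tamely regular* if, for every $\gamma\in\mathcal P\mathfrak g$, the equation $g^{-1}\dot g=\gamma$, $g(0)=1$, has a solution, and the map $\operatorname{ev}\colon\gamma\mapsto g(1)$ is smooth tame.

This is the tame version of Milnor's regularity. We have $g(t)=\operatorname{ev}\gamma^{\le t}$ and $g(1)=\operatorname{ev}\gamma^{\le t}\cdot\operatorname{ev}\gamma^{\ge t}$. If $\gamma$ is varied in the direction $\eta$, then $\zeta=\delta g\,g^{-1}$ satisfies $\dot\zeta=\operatorname{Ad}(g)\eta$. Hence
$$(\operatorname{ev}\gamma)^{-1}D\operatorname{ev}(\gamma)\eta=\int_0^1\operatorname{Ad}(\operatorname{ev}\gamma^{\ge t})^{-1}\eta(t)\,dt.\tag{2.1}$$

### 2.2 Negligible families

**Definition 2.2.** A smooth tame family of linear maps $R(p)$, defined for $p$ near $0$, is *negligible* if for some $r$, all $p$ near $0$ and all $k$,
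$$\|R(p)w\|_k\le C_k\|p\|_{k+r}\|w\|_r.$$

The norm of $w$ on the right does not depend on $k$.

**Lemma 2.3.** *Let $R$ be negligible.*

1. *If $S(p)$ is a smooth tame family of linear maps, then $S(p)R(p)$ is negligible. So is the composition of $R(p)$ with a fixed tame linear map on the right.*
2. *If $R(p)$ is an endomorphism, then $1+R(p)$ is invertible for $p$ near $0$, with a smooth tame family of inverses.*

*Proof.* Part 1 follows from (H3). For part 2, suppose $C_r\|p\|_{2r}\le\frac12$. Then
$$\|R(p)^nw\|_k\le 2^{1-n}C_k\|p\|_{k+r}\|w\|_r\qquad(n\ge1).$$
The Neumann series thus converges locally uniformly in every seminorm. Its sum is a continuous tame inverse, and (H2) applies. ∎

**Lemma 2.4.** *For each tame space $\mathcal F$ there is a tame linear map $\mathcal F\to\mathcal{PF}$, $v\mapsto\hat v$, with $\int_0^1\hat v\,dt=v$ and the following property. For some $r$, all $k,n\ge0$ and all $t\in[0,1)$,*
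$$\|\hat v^{\ge t}\|_k+\|\hat v(t)\|_k\le C_{k,n}(1-t)^n\|v\|_{k+n+r},\tag{2.2}$$
$$\|\hat v^{\le t}\|_k+\|\hat v(t)\|_k\le C_k(1-t)^{-k-r}\|v\|_r.\tag{2.3}$$

*Proof.* Choose tame linear maps $\iota\colon\mathcal F\to\Sigma(B)$ and $\varrho\colon\Sigma(B)\to\mathcal F$, of loss $r_0$, with $\varrho\iota=1$. Let $v_i$ be the image under $\varrho$ of the $i$-th entry of $\iota v$. Then $v=\sum v_i$ and
$$\|v_i\|_l\le Ce^{i(l+r_0-n)}\|v\|_{n+r_0}\qquad(l,n\ge0).$$
Choose bump functions $\chi_i$ of integral one, supported in the interior of $I_i=[1-e^{-i},1-e^{-i-1}]$, with $|\partial^\mu\chi_i|\le C_\mu e^{i(\mu+1)}$. Set $\hat v=\sum\chi_iv_i$. On $I_i$ the number $1-t$ is comparable to $e^{-i}$, so
$$\|\partial_t^\mu\hat v(t)\|_l\le C(1-t)^{n-\mu-l-r_0-1}\|v\|_{n+r_0}.$$
Taking $n$ large shows that $\hat v$ is smooth at $t=1$. Replacing $n$ by $n+k+r_0+1$ gives (2.2), and taking $n=0$ gives (2.3). ∎

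The next lemma produces all negligible families used below.

**Lemma 2.5.** *Let $P(q,\eta)$ be a smooth tame family of linear maps, defined near $(0,0)$, with $P(q,0)=0$. Let $q_t,\eta_t,u_t$ be continuous curves, depending on $p$ and $w$, such that for all $k,n\ge0$*
$$\|q_t\|_k\le C\|p\|_{k+r},\qquad\|\eta_t\|_k\le C(1-t)^n\|p\|_{k+n+r},\qquad\|u_t\|_k\le C(1-t)^{-k-r}\|w\|_r,$$
*with constants depending only on $k$ and $n$. Then, after increasing $r$, we have for $p$ near $0$*
$$\Big\|\int_0^1P(q_t,\eta_t)u_t\,dt\Big\|_k\le C_k\|p\|_{k+4r}\|w\|_r.$$

*Proof.* By Taylor's formula, $P(q,\eta)u=B(q,\eta)\{\eta,u\}$ with $B$ a smooth tame family of bilinear maps. Increase $r$ so that (H3) holds for $B$. Taking $n=2r$ and $n=k+2r$, respectively, gives
$$\|\eta_t\|_{k+r}\|u_t\|_r\le C\|p\|_{k+4r}\|w\|_r,\qquad\|\eta_t\|_r\|u_t\|_{k+r}\le C\|p\|_{k+4r}\|w\|_r.$$
The remaining term in (H3) is at most $C\|p\|_{k+2r}\|p\|_{4r}\|w\|_r$. These bounds are uniform in $t$. ∎

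### 2.3 Charts adapted to a subalgebra

Let $G$ be tamely regular. For a tame linear map $j\colon\mathcal F\to\mathfrak g$ from a tame space, define the smooth tame map
$$\Phi_j\colon\mathcal F\to G,\qquad\Phi_j(v)=\operatorname{ev}(j\hat v).$$
If $j$ is the inclusion of a tame direct summand $\mathfrak m$, we write $\Phi_{\mathfrak m}$. In this case the curve $\hat v$ is constructed within $\mathfrak m$.

**Proposition 2.6.** *We have $\Phi_j(v)^{-1}D\Phi_j(v)=j+R_j(v)$ with $R_j$ negligible.*

*Proof.* By (2.1),
$$R_j(v)w=\int_0^1\Big(\operatorname{Ad}(\operatorname{ev}j\hat v^{\ge t})^{-1}-1\Big)j\hat w(t)\,dt.\tag{2.4}$$
Apply Lemma 2.5 with $\eta_t=\hat v^{\ge t}$ and $u_t=\hat w(t)$. ∎

**Proposition 2.7.** *Let $\mathfrak g=\mathfrak m\oplus\mathfrak h$ be a tame decomposition such that $\operatorname{Ad}(\operatorname{ev}\eta)\mathfrak h=\mathfrak h$ for all $\eta\in\mathcal P\mathfrak h$.*

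1. *The map $\Xi(m,h)=\Phi_{\mathfrak m}(m)\Phi_{\mathfrak h}(h)$ is a smooth tame local diffeomorphism at $0$, and $\Xi^{-1}D\Xi$ maps $\mathfrak h$ onto $\mathfrak h$.*
2. *The set $H=\operatorname{ev}(\mathcal P\mathfrak h)$ is an immersed, tamely regular Lie subgroup with Lie algebra $\mathfrak h$.*

*Proof.* By (2.4), $R_{\mathfrak h}(h)$ preserves $\mathfrak h$. Hence $S(h)=\operatorname{Ad}(\Phi_{\mathfrak h}(h))(1+R_{\mathfrak h}(h))$ is an automorphism of $\mathfrak h$ with smooth tame inverse, by Lemma 2.3. The product rule gives
$$\Xi^{-1}D\Xi=\operatorname{Ad}(\Phi_{\mathfrak h}(h))^{-1}\circ\big(1+R_{\mathfrak m}(m)\operatorname{pr}_{\mathfrak m}\big)\circ\big(1\oplus S(h)\big).$$
Each factor has a smooth tame inverse and maps $\mathfrak h$ onto $\mathfrak h$. Part 1 follows from (H1).

The left translates of $\Xi$ are therefore foliation charts for the left invariant distribution $g\mathfrak h$, with plaques $\{m=\text{const}\}$. The leaf through $1$ is $H$. It is a subgroup by left invariance, and the plaques give it a tame atlas.

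A smooth tame map into $G$ that takes values in $H$ and is tangent to the distribution locally takes values in one plaque. It is thus smooth tame as a map into $H$. Since $\operatorname{Ad}(H)\mathfrak h=\mathfrak h$, this applies to multiplication, to inversion and, by (2.1), to $\operatorname{ev}$. ∎

## 3 The orbit theorem

Throughout this section, a tamely regular group $G$ acts smooth tamely on a tame manifold $\mathcal X$. We fix $x\in\mathcal X$ and identify a neighborhood of $x$ with a neighborhood of $0$ in $V=T_x\mathcal X$. We write $a_y\colon\mathfrak g\to V$ for the infinitesimal action at $y$, and $a=a_x$.

**Theorem 3.1.** *The following are equivalent.*

1. *The map $a$ splits.*
2. *There are tame spaces $\mathfrak m,\mathfrak h,\mathfrak s$ and smooth tame charts of $G$ at $1$ and of $\mathcal X$ at $x$, with values in $\mathfrak m\oplus\mathfrak h$ and $\mathfrak m\oplus\mathfrak s$, in which the orbit map is $(m,h)\mapsto(m,0)$.*

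*If they hold, then $G_x$ is a tamely regular Lie subgroup with Lie algebra $\ker a$. Moreover, $G\to G/G_x$ is a principal bundle over a tame manifold, and $G/G_x\to\mathcal X$ is an injective tame immersion.*

We first prove the theorem and then derive two complements.

### 3.1 Linearization of the orbit map

*Proof of Theorem 3.1.* Condition 2 implies condition 1 by differentiation. Conversely, suppose $aKa=a$. Then $Ka$ and $aK$ are tame projections. Set
$$\mathfrak m=\operatorname{im}Ka,\qquad\mathfrak h=\ker a,\qquad\mathfrak s=\ker aK.$$
Then $\mathfrak g=\mathfrak m\oplus\mathfrak h$, and $(m,s)\mapsto am+s$ is a tame isomorphism $\mathfrak m\oplus\mathfrak s\to V$.

*The chart on $G$.* If $g(t)$ is the evolution of $\eta\in\mathcal P\mathfrak h$, then $\frac d{dt}g(t)x=g(t)_*a\eta(t)=0$. So $\operatorname{ev}\eta\in G_x$. Since $a\circ\operatorname{Ad}(k)=k_*\circ a$ for $k\in G_x$, Proposition 2.7 applies. It gives a chart $\Xi$ with
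$$\Xi(m,h)\,x=\Phi(m)\,x,\qquad\Phi:=\Phi_{\mathfrak m}.$$

*The chart on $\mathcal X$.* For $g$ near $1$, let $T(g)\colon V\to V$ be the derivative at $x$ of $y\mapsto gy$. This is a smooth tame family of isomorphisms with smooth tame inverses. Put $g_t=\operatorname{ev}\hat m^{\le t}$, so that $g_1=\Phi(m)$, and define
$$\Psi(m,s)=\Phi(m)\,x+\int_0^1T(g_t)\,\hat s(t)\,dt.$$
By (H4), $\Psi$ is smooth tame near $0\in\mathfrak m\oplus\mathfrak s$. Using Proposition 2.6 we find
$$T(g_1)^{-1}D\Psi(m,s)\{m',s'\}=am'+s'+aR_{\mathfrak m}(m)m'+R_1(m)s'+T(g_1)^{-1}R_2(m,s)m',$$
where
$$R_1(m)s'=\int_0^1\big(T(g_1)^{-1}T(g_t)-1\big)\widehat{s'}(t)\,dt,$$
$$R_2(m,s)m'=\int_0^1\Big(D(T\circ\operatorname{ev})(\hat m^{\le t})\,\widehat{m'}^{\,\le t}\Big)\hat s(t)\,dt.$$

Both families are negligible by Lemmas 2.4 and 2.5. For $R_1$, take
$$P(q,\eta)=T(\operatorname{ev}q\cdot\operatorname{ev}\eta)^{-1}T(\operatorname{ev}q)-1,\qquad(q_t,\eta_t,u_t)=\big(\hat m^{\le t},\,\hat m^{\ge t},\,\widehat{s'}(t)\big).$$
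For $R_2$, take
$$P(q,\eta)u=\big(D(T\circ\operatorname{ev})(q)u\big)\eta,\qquad(q_t,\eta_t,u_t)=\big(\hat m^{\le t},\,\hat s(t),\,\widehat{m'}^{\,\le t}\big).$$

Thus $T(g_1)^{-1}D\Psi$ is a fixed tame isomorphism plus a negligible family. By Lemma 2.3 and (H1), $\Psi$ is a smooth tame local diffeomorphism. Since $\Xi(m,h)x=\Psi(m,0)$, condition 2 holds.

*The stabilizer.* In the chart $\Xi$, the subgroup $G_x$ is given by $m=0$. By translation it is a tame Lie subgroup. It is tamely regular because $\operatorname{ev}(\mathcal P\mathfrak h)\subset G_x$.

For $m$ near $0$ and $k\in G_x$, consider $(m,k)\mapsto\Phi(m)k$. This map is injective, since $\Psi(m,0)$ determines $m$. It is a local diffeomorphism, as one sees from the right translates of $\Xi$. Its left translates give a tame atlas on $G/G_x$ and local trivializations of $G\to G/G_x$. In these charts the map to $\mathcal X$ is $m\mapsto\Psi(m,0)$. ∎

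### 3.2 Rigidity and transversals

Geometric structures usually satisfy an integrability condition. Let $\mathcal Z\subset\mathcal X$ be an invariant subset containing $x$. Let $N$ be a smooth tame map from a neighborhood of $x$ to a tame space, vanishing on $\mathcal Z$. Set $b=DN(x)$, so that $ba=0$.

**Theorem 3.2.** *Suppose there are tame linear maps $K,K',\Pi$ with*
$$aK+K'b+\Pi=1_V,\qquad\Pi a=0.$$
*Then there are a neighborhood $U$ of $x$ and smooth tame maps $g\colon U\to G$ and $\kappa\colon U\to V$, with $g(x)=1$ and $\kappa(U)\subset\operatorname{im}\Pi$, such that for $y\in\mathcal Z\cap U$*
$$y=g(y)\,x\iff\kappa(y)=0.$$
*In particular, if $\Pi=0$, then $\mathcal Z\cap U$ is a tame submanifold contained in the orbit of $x$.*

*Proof.* We have $aKa=a$, so the chart $\Psi$ is available. For $y=\Psi(m,s)$, put $g(y)=\Phi(m)$ and $\kappa(y)=\Pi s$. Then $y=g(y)x$ if and only if $s=0$. It remains to show that $y\in\mathcal Z$ and $\Pi s=0$ imply $s=0$.

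Expand $N(\Phi(m)^{-1}\Psi(m,s))$ in $s$. By invariance of $\mathcal Z$,
$$0=b\big(s+R_1(m)s\big)+B(m,s)\{s,s\},$$
where $B$ is a smooth tame family of bilinear maps. Since $aKs=0=\Pi s$,
$$s=K'bs=-K'bR_1(m)s-K'B(m,s)\{s,s\}.$$
For large $r$, Lemma 2.3 and (H3) give $\|s\|_r\le C\|(m,s)\|_{2r}\|s\|_r$. Hence $s=0$ if $U$ is small. ∎

If the infinitesimal action stays transverse to a fixed subspace, we also get a product decomposition along the orbits.

**Proposition 3.3.** *Let $j\colon\mathcal F\to\mathfrak g$ be tame linear, and let $\mathfrak s\subset V$ be a tame direct summand. Suppose that for $s\in\mathfrak s$ near $0$ the maps*
$$\Lambda(s)\colon\mathcal F\oplus\mathfrak s\to V,\qquad(m',s')\mapsto a_sjm'+s',$$
*have a smooth tame family of inverses. Then $(m,s)\mapsto\Phi_j(m)\cdot s$ is a smooth tame local diffeomorphism at $0$.*

*Proof.* Up to the derivative of the action of $\Phi_j(m)$, the derivative of this map is $\Lambda(s)+a_sR_j(m)\operatorname{pr}_{\mathcal F}$. The second term is negligible. Apply Lemma 2.3 and (H1). ∎

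## 4 Symmetry groups of transitive Courant algebroids

In this section we realize the groups of Theorem B as stabilizers. In each case Hodge theory splits the infinitesimal action.

### 4.1 Statement of the result

Let $M$ be compact without boundary. A *Courant structure* on a vector bundle $E\to M$ with scalar product $\langle\cdot,\cdot\rangle$ consists of an anchor $\pi\colon E\to TM$ and a bracket on $\Gamma(E)$ such that

- (C1) $[u,[v,w]]=[[u,v],w]+[v,[u,w]]$,
- (C2) $\pi(u)\langle v,w\rangle=\langle[u,v],w\rangle+\langle v,[u,w]\rangle$,
- (C3) $\langle[u,v]+[v,u],w\rangle=\pi(w)\langle u,v\rangle$.

These imply $\pi[u,v]=[\pi u,\pi v]$ and $\pi\pi^*=0$, where we identify $E^*$ with $E$. Axioms (C2) and (C3) alone give
$$\langle[e,v],w\rangle=-\pi(v)\langle e,w\rangle+\pi(w)\langle e,v\rangle+\langle e,[v,w]\rangle.\tag{4.1}$$
We assume that $E$ is *transitive*, meaning that $\pi$ is surjective. Then $A=E/\pi^*T^*M$ is a transitive Lie algebroid.

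Let $\mathrm O(E)$ be the group of isometries $F$ of $E$ covering diffeomorphisms $f$ of $M$. It acts on sections by $F\cdot u=F\circ u\circ f^{-1}$. By Proposition A.1 it is tamely regular. Its Lie algebra $\mathfrak o(E)$ consists of the operators $D$ on $\Gamma(E)$ for which there is a vector field $X_D$ with
$$X_D\langle u,v\rangle=\langle Du,v\rangle+\langle u,Dv\rangle.$$
Examples are the inner derivations $\operatorname{ad}u=[u,\cdot]$.

The group $\operatorname{Auteq}(E)\subset\mathrm O(E)$ consists of the isometries preserving the anchor and the bracket. The *exact autoequivalences* are the evolutions of curves of inner derivations. They form the set $\operatorname{Auteq}^{\mathrm{ex}}(E)$.

A *generalized almost complex structure* is a skew endomorphism $\mathcal J$ with $\mathcal J^2=-1$. These form a tame manifold $\operatorname{GAC}(E)$. The structure is *generalized complex* if its $i$-eigenbundle $L$ is involutive. We write $\operatorname{Aut}(E,\mathcal J)$ for the group of autoequivalences preserving $\mathcal J$. Following [Gu] and [Hu], the *Hamiltonian* symmetries are the evolutions of curves in
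$$\mathfrak{ham}=\{\operatorname{ad}(\mathcal J\pi^*dh):h\in C^\infty(M,\mathbb R)\}.$$

**Theorem 4.1.** *Let $E$ be a transitive Courant algebroid over $M$.*

1. *$\operatorname{Auteq}(E)$ is a tamely regular Lie subgroup of $\mathrm O(E)$, whose Lie algebra is the algebra $\operatorname{Der}(E)$ of derivations. It acts smooth tamely on $\Gamma(E)$ and on $\operatorname{GAC}(E)$.*
2. *$\operatorname{Auteq}^{\mathrm{ex}}(E)$ is a normal immersed tame Lie subgroup of $\operatorname{Auteq}(E)$, with Lie algebra $\operatorname{ad}\Gamma(E)$ and codimension $\dim H^2(A)$.*
3. *For each generalized complex structure $\mathcal J$, the group $\operatorname{Aut}(E,\mathcal J)$ is a tamely regular Lie subgroup of $\mathrm O(E)$. The Hamiltonian symmetries form a normal immersed tame Lie subgroup of it, with Lie algebra $\mathfrak{ham}$ and codimension $\dim H^1(E,\mathcal J)$.*

For an elliptic complex of first order operators on $M$, with auxiliary metrics, let $\Pi$ be the harmonic projection. Let $\mathrm Q$ be the composition of $d^*$ with the Green operator. These maps are tame linear and satisfy
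$$1=\Pi+d\mathrm Q+\mathrm Qd,\qquad d\mathrm Qd=d,\qquad\ker\mathrm Q=\ker d^*.$$

### 4.2 Autoequivalences and exact autoequivalences

We regard $\Omega^k(A)=\Gamma(\Lambda^kA^*)$ as the space of forms on $E$ that vanish when an argument lies in $\pi^*T^*M$. The symbol of the Lie algebroid differential $d_A$ at $\xi\ne0$ is the wedge product with $\pi^*\xi\neq0$. So this complex is elliptic. Its role in the cohomology of transitive Courant algebroids is known from [SX] and [GG].

For a two-form $\omega$ on $E$, define $\omega^\sharp$ by $\langle\omega^\sharp u,v\rangle=\omega(u,v)$. Then $\pi\omega^\sharp=0$ if and only if $\omega\in\Omega^2(A)$. Let $\omega\in\Omega^2(A)$, let $e\in\Gamma(\ker\pi)$, and put $\alpha=\langle e,\cdot\rangle\in\Omega^1(A)$. Then (4.1) and (C2) give
$$\operatorname{ad}e=-(d_A\alpha)^\sharp,\qquad\big\langle\omega^\sharp[u,v]-[\omega^\sharp u,v]-[u,\omega^\sharp v],\,w\big\rangle=-d_A\omega(u,v,w).\tag{4.2}$$

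Choose a splitting $\lambda\colon TM\to E$ of $\pi$ and a complement $S$ of $\Lambda^2A^*$ in $\Lambda^2E^*$. For $D\in\mathfrak o(E)$, the operator $D-\operatorname{ad}\lambda X_D$ is a skew endomorphism. Hence we have a tame decomposition
$$\mathfrak o(E)=\operatorname{ad}\lambda\mathfrak X(M)\oplus\Omega^2(A)^\sharp\oplus\Gamma(S)^\sharp.\tag{4.3}$$

*Proof of Theorem 4.1, parts 1 and 2.* First let $\mathrm O(E)$ act on $\Gamma(E^*\otimes TM)$. The infinitesimal action at $\pi$ sends $D$ to $u\mapsto[X_D,\pi u]-\pi Du$. It vanishes on the first two summands of (4.3). On the third it is the injective bundle map $\nu\mapsto-\pi\nu^\sharp$, so it splits. By Theorem 3.1, the stabilizer $\mathrm O(E,\pi)$ is a tamely regular Lie subgroup. Its Lie algebra $\mathfrak o(E,\pi)$ is the sum of the first two summands.

Next let $\mathcal B$ be the set of brackets that satisfy (C2) and (C3) for the anchor $\pi$ and are mapped by $\pi$ to the Lie bracket. The difference of two such brackets, paired with a third section, is totally skew and therefore tensorial. It vanishes on $\pi^*T^*M$. Thus $\mathcal B$ is the affine space of the brackets
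$$\langle[u,v]_\tau,w\rangle=\langle[u,v],w\rangle+\tau(u,v,w),\qquad\tau\in\Omega^3(A).$$

The group $\mathrm O(E,\pi)$ acts affinely on $\mathcal B$. The translation part of the action of $F^{-1}$ is a smooth function of the $1$-jet of $F$, so the action is smooth tame. The stabilizer of $\tau=0$ is $\operatorname{Auteq}(E)$.

By (C1) and (4.2), the infinitesimal action at $\tau=0$ is
$$\operatorname{ad}\lambda X+\omega^\sharp\longmapsto-d_A\omega.$$
It is split by $\tau\mapsto-(\mathrm Q\tau)^\sharp$. Theorem 3.1 gives part 1, with
$$\operatorname{Der}(E)=\operatorname{ad}\lambda\mathfrak X(M)\oplus\big(\Omega^2(A)\cap\ker d_A\big)^\sharp.$$
The actions on $\Gamma(E)$ and $\operatorname{GAC}(E)$ are restrictions of smooth tame actions of $\mathrm O(E)$.

By (4.2), $\operatorname{ad}\Gamma(E)=\operatorname{ad}\lambda\mathfrak X(M)\oplus(d_A\Omega^1(A))^\sharp$. This is a tame direct summand of $\operatorname{Der}(E)$, complemented by the harmonic two-forms. It is invariant under all autoequivalences, because $F(\operatorname{ad}u)F^{-1}=\operatorname{ad}(F\cdot u)$. Proposition 2.7 gives part 2. ∎

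### 4.3 Symmetries of a generalized complex structure

Let $\mathcal J$ be generalized complex. Then $L$ is a complex Lie algebroid, and $L\to A_{\mathbb C}$ is a morphism of Lie algebroids. We write $\omega|_L$ for the pullback. Consider the complex of real vector spaces
$$C^k=\Omega^{k+1}(A)\oplus\Omega^k(L),\qquad d(\omega,\xi)=\big(d_A\omega,\,-\omega|_L-d_L\xi\big).$$
We denote its cohomology by $H^\bullet(E,\mathcal J)$.

A real covector that vanishes on $\pi(L)$ also vanishes on $\pi(\bar L)$, and hence is zero. So $d_L$ is elliptic, as observed in [CP2]. The symbol of $d$ is the direct sum of the symbols of $d_A$ and $-d_L$. Therefore $C^\bullet$ is elliptic.

For $\varphi\in\Omega^2(L)$, define $\varphi\colon L\to\bar L$ by $\langle\varphi u,v\rangle=\varphi(u,v)$, and let $L_\varphi$ be its graph. This is a chart of $\operatorname{GAC}(E)$ at $\mathcal J$. Thus $y=(\tau,\varphi)\in C^2$ is a chart of
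$$\mathcal X=\mathcal B\times\operatorname{GAC}(E),$$
on which $\mathrm O(E,\pi)$ acts smooth tamely. The stabilizer of $y=0$ is $\operatorname{Aut}(E,\mathcal J)$.

For $\xi\in\Omega^1(L)$, let $e_\xi$ be the unique real section of $E$ with $\langle e_\xi,\cdot\rangle|_L=\xi$. Define
$$j\colon C^1\to\mathfrak o(E,\pi),\qquad j(\omega,\xi)=-\omega^\sharp+\operatorname{ad}e_\xi.$$
By (4.3), $j$ has a tame right inverse $j'$.

**Lemma 4.2.** *We have $a_yj=d+\delta(y)$. Here $\delta(y)$ is a linear differential operator of order at most one, its coefficients are polynomial in the $1$-jet of $y$, and $\delta(0)=0$.*

*Proof.* Write $a_yD=(\tau',\varphi')$. Then
$$\tau'(u,v,w)=\langle D[u,v]_\tau-[Du,v]_\tau-[u,Dv]_\tau,\,w\rangle,$$
$$\varphi'(u,v)=\langle D(u+\varphi u),\,v+\varphi v\rangle.$$
For the second formula, differentiate $F_t\cdot(u+\varphi u)=u_t+\varphi_tu_t$ and pair with $v+\varphi v$.

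For $D=\operatorname{ad}e$ we get $\tau'=\mathcal L_e\tau$. For $D=\omega^\sharp$ we get $\tau'=-d_A\omega$ plus an algebraic term bilinear in $\omega$ and $\tau$. At $y=0$, we have $\varphi'=\omega|_L$ for $D=\omega^\sharp$. By (4.1), we have $\varphi'=-d_L\xi$ for $D=\operatorname{ad}e_\xi$. The claim follows. ∎

*Proof of Theorem 4.1, part 3.* Put $K=j\mathrm Q$. Then $aKaj=d\mathrm Qd=d=aj$. Since $j$ is surjective, $aKa=a$. By Theorem 3.1, $\operatorname{Aut}(E,\mathcal J)$ is a tamely regular Lie subgroup with Lie algebra $j(\ker d)$.

If $j(\omega,\xi)=0$, then $\pi e_\xi=0$. Together with (4.2), this shows that $\ker j=d(\Omega^1(A)\oplus0)$. For real $h$ we have $e_{d_Lh}=\pi^*dh$, whose adjoint action vanishes, and $e_{i\,d_Lh}=-\mathcal J\pi^*dh$. Hence $j(dC^0)=\mathfrak{ham}$.

It follows that $\Pi j'$ maps $j(\ker d)$ onto the harmonic elements of $C^1$, with kernel $\mathfrak{ham}$. So $\mathfrak{ham}$ is a tame direct summand of codimension $\dim H^1(E,\mathcal J)$. It is invariant under $\operatorname{Aut}(E,\mathcal J)$, and Proposition 2.7 applies. ∎

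**Remark 4.3.** For a symplectic structure, viewed on $TM\oplus T^*M$, one has $H^k(E,\mathcal J)\cong H^k(M,\mathbb R)$. The codimension in part 3 is then the first Betti number, as expected.

## 5 The deformation theorem for pairs

We fix the bundle $E$ and its scalar product. A *pair* consists of a Courant structure on $E$ and a generalized complex structure for it. The space of pairs carries the $C^\infty$-topology, and two pairs are *equivalent* if they are related by $\mathrm O(E)$.

**Theorem 5.1.** *Let $\mathcal J$ be a generalized complex structure on a transitive Courant algebroid $E$ over a compact manifold. There are a neighborhood $W$ of $0\in H^2(E,\mathcal J)$, a smooth family $y(t)\in\mathcal X$, $t\in W$, with $y(0)=0$, and a real analytic map $\phi\colon W\to H^3(E,\mathcal J)$ with the following properties.*

1. *The element $y(t)$ is a pair if and only if $\phi(t)=0$.*
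2. *There are a neighborhood $U$ of $0$ in a tame space and a smooth tame map $F\colon U\to\mathrm O(E)$, with $F(0)=\operatorname{id}$, such that $(v,t)\mapsto F(v)\cdot y(t)$ is a homeomorphism from $U\times\phi^{-1}(0)$ onto a neighborhood of the given pair. Its inverse takes smooth families of pairs to smooth families.*

The construction of the family follows Kuranishi's method [Ku], as in [Gu] and [CP2]. Completeness will follow from Proposition 3.3. Both steps use the following result.

**Lemma 5.2** ([CP2, Prop. B.1]; see [Ha, Thm II.3.3.3]). *Let $\delta(y)\colon C^k\to C^{k+1}$ be linear differential operators of order at most one, with coefficients polynomial in the $1$-jet of $y$ and with $\delta(0)=0$. For $y$ near $0$, the operator $1+\mathrm Q\delta(y)$ is invertible on $C^k$ and on $d^*C^{k+1}$, with smooth tame families of inverses.*

Indeed, $(1+\mathrm Q\delta(y))v=w$ is equivalent to the elliptic system $(\Delta+\Pi+d^*\delta(y))v=(\Delta+\Pi)w$, which is invertible at $y=0$.

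### 5.1 Construction of the family

An element $y=(\tau,\varphi)$ is a pair if and only if $N(y)=(N_1,N_2)$ vanishes, where
$$N_1(u,v,w,z)=\big\langle[u,[v,w]_\tau]_\tau-[[u,v]_\tau,w]_\tau-[v,[u,w]_\tau]_\tau,\,z\big\rangle,$$
$$N_2(u,v,w)=-\big\langle[u+\varphi u,v+\varphi v]_\tau,\,w+\varphi w\big\rangle.$$
The arguments of $N_2$ are sections of $L$.

**Lemma 5.3.** *We have $N(y)=dy+q(y)\in C^3$, where $q$ is a polynomial first order differential operator without constant or linear terms. Moreover,*
$$(d+\beta(y))N(y)=0$$
*for a family $\beta(y)$ as in Lemma 5.2.*

*Proof.* The expression $\iota_uN_1$ is the infinitesimal action of $\operatorname{ad}u+(\iota_u\tau)^\sharp$ on $[\cdot,\cdot]_\tau$. Its part linear in $\tau$ is therefore $\mathcal L_u\tau-d_A\iota_u\tau=\iota_ud_A\tau$. Regard $\tau$ as an $E$-valued two-form. Then the quadratic part of $N_1$ is $-\frac12\langle\tau\wedge\tau\rangle\in\Omega^4(A)$.

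Since $L_\varphi$ is isotropic, $N_2$ is a three-form on $L$. The computation in (4.2), performed on $L$, shows that its linear part is $-\tau|_L-d_L\varphi$. This proves the first claim.

Let $d_\tau$ be given by the Koszul formula for $[\cdot,\cdot]_\tau$. The Jacobiator of a bracket in $\mathcal B$ satisfies the Bianchi identity $d_\tau N_1=0$ [LSX]. In the formalism of [Ro], this is the identity $\{\Theta,\{\Theta,\Theta\}\}=0$.

For the second component, put $\psi(u,v,w)=\langle[u,v]_\tau,w\rangle$ on $L_\varphi$. For sections of $L_\varphi$, (C2) and (4.1) give
$$\begin{aligned}N_1(u,v,w,z)={}&\pi(u)\psi(v,w,z)-\pi(v)\psi(u,w,z)+\pi(w)\psi(u,v,z)-\pi(z)\psi(u,v,w)\\&-\langle[u,v]_\tau,[w,z]_\tau\rangle+\langle[u,w]_\tau,[v,z]_\tau\rangle-\langle[u,z]_\tau,[v,w]_\tau\rangle.\end{aligned}$$
Let $[\cdot,\cdot]'$ be the projection of $[\cdot,\cdot]_\tau$ to $L_\varphi$ along $\bar L$. Both subbundles are isotropic, so
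$$\langle[u,v]_\tau,[w,z]_\tau\rangle=\psi([u,v]',w,z)+\psi([w,z]',u,v).$$
Hence $N_1|_{L_\varphi}=d'\psi$, where $d'$ is the Koszul operator of $[\cdot,\cdot]'$. Identifying $L_\varphi$ with $L$, we obtain
$$\big(d_\tau N_1,\ -N_1|_{L_\varphi}-d'N_2\big)=0.$$
The operator acting on $N$ here has coefficients polynomial in the $1$-jet of $y$, and it equals $d$ at $y=0$. ∎

Define $\sigma\colon C^2\to C^2$ by $\sigma(y)=y+\mathrm Qq(y)$. By Lemma 5.2 and (H1), $\sigma$ has a smooth tame inverse near $0$. Identify $H^2(E,\mathcal J)$ and $H^3(E,\mathcal J)$ with the harmonic spaces, and set
$$y(t)=\sigma^{-1}(t),\qquad\phi(t)=\Pi N(y(t)).$$
The map $\sigma$ extends to a polynomial map on a Sobolev completion of high order, with derivative $1$ at $0$. Its local inverse there is analytic. Hence $\phi$ is analytic near $0$.

**Proposition 5.4.** *Near $0$, the solutions of $d^*y=0$ and $N(y)=0$ are exactly the elements $y(t)$ with $\phi(t)=0$.*

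*Proof.* If $y$ is a solution, then $\sigma(y)=y-\mathrm Qdy=\Pi y$ is harmonic. So $y=y(t)$ with $t=\Pi y$, and $\phi(t)=0$.

Conversely, let $y=y(t)=t-\mathrm Qq(y)$. Then $d^*y=0$ and $\Pi y=t$. Therefore
$$\mathrm QN(y)=(y-\Pi y)+(t-y)=0.$$
The Hodge decomposition and Lemma 5.3 give $(1+\mathrm Q\beta(y))N(y)=\phi(t)$. By Lemma 5.2, $N(y)=0$ if and only if $\phi(t)=0$. ∎

### 5.2 Completeness of the family

*Proof of Theorem 5.1.* Part 1 follows from Proposition 5.4, since $d^*y(t)=0$ for all $t$. For part 2 we first normalize the anchor.

The anchor $\pi'$ of a nearby Courant structure is surjective and satisfies $\pi'\pi'^*=0$. By Witt's theorem, the maps $E_p\to T_pM$ with these two properties form a single $\mathrm O(E_p)$-orbit. The space $S_p$ complements the isotropy algebra of $\pi_p$. Thus $\nu\mapsto\pi_p\circ\exp(-\nu^\sharp)$, $\nu\in S_p$, is a chart of this orbit, depending smoothly on $p$.

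Consequently, every nearby pair is uniquely of the form $\exp(\nu^\sharp)\cdot y$, where $\nu\in\Gamma(S)$ is small and $y\in\mathcal X$ is a pair with anchor $\pi$. The section $\nu$ is a smooth pointwise function of $\pi'$.

Now apply Proposition 3.3 to $\mathrm O(E,\pi)$, with $\mathcal F=d^*C^2\subset C^1$ and $\mathfrak s=C^2\cap\ker d^*$. By Lemma 4.2 we must solve
$$(d+\delta(s))m'+s'=z,\qquad m'\in\mathcal F,\quad s'\in\mathfrak s.$$
We have $\mathrm Qd=1$ on $\mathcal F$ and $\ker\mathrm Q=\mathfrak s$. So the equation is equivalent to
$$(1+\mathrm Q\delta(s))m'=\mathrm Qz,\qquad s'=z-(d+\delta(s))m'.$$
By Lemma 5.2 it has a unique solution, which is smooth tame in $(s,z)$. Hence $(m,s)\mapsto\Phi_j(m)\cdot s$ is a smooth tame local diffeomorphism onto a neighborhood of $0$ in $\mathcal X$.

The element $\Phi_j(m)\cdot s$ is a pair if and only if $s$ is one. By Proposition 5.4, this means that $s=y(t)$ with $t=\Pi s$ and $\phi(t)=0$. Part 2 follows with $v=(\nu,m)$ and $F(v)=\exp(\nu^\sharp)\Phi_j(m)$. ∎

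In particular, the pair is rigid if $H^2(E,\mathcal J)=0$, and the family has a smooth base if $H^3(E,\mathcal J)=0$.

## 6 Two examples

The following examples show that Theorem 4.1 cannot be strengthened in two natural ways.

### 6.1 The exact autoequivalences need not be closed

Let $M=\mathbb R^4/\mathbb Z^4$, and let $w\in\mathbb R^4$ have rationally independent entries. Put $H=\iota_w\mathrm{vol}$, and let $E=TM\oplus T^*M$ carry the $H$-twisted bracket. Then
$$\operatorname{ad}(X+\xi)=\mathcal L_X+(\iota_XH-d\xi),$$
where a two-form $B$ acts by $Y+\eta\mapsto\iota_YB$. Let $h_t$ be the flow of a time-dependent vector field $X_t$. The evolution of $\operatorname{ad}(X_t+\xi_t)$ is
$$e^B\circ(h_1^{-1})_*,\qquad B=\int_0^1h_t^*(\iota_{X_t}H-d\xi_t)\,dt.$$

If $h_1=\operatorname{id}$, the integral of $B$ over a $2$-cycle equals the integral of $H$ over the $3$-cycle swept out by it. So if $e^B$ is an exact autoequivalence, the periods of $B$ lie in the countable group of periods of $H$.

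Taking $X_t=v\in\mathbb Z^4$ shows that $e^{\iota_vH}$ is an exact autoequivalence. We have $\iota_wH=0$, and $\mathbb Z^4+\mathbb Rw$ is dense in $\mathbb R^4$. Hence the closure of $\operatorname{Auteq}^{\mathrm{ex}}(E)$ contains $e^{\iota_vH}$ for every $v\in\mathbb R^4$. If $v\notin\mathbb Rw$, then $\iota_vH$ has a nonzero period. So $e^{c\,\iota_vH}$ is an exact autoequivalence for only countably many $c\in\mathbb R$.

Thus $\operatorname{Auteq}^{\mathrm{ex}}(E)$ is not closed. Since locally closed subgroups are closed, it is not a submanifold. The subgroups of exact autoequivalences in [CP2, Section 3] must therefore be understood as immersed, which is what the Frobenius argument of [RT] provides. The deformation theorem of [CP2] uses only a chart at the identity and is not affected.

### 6.2 Transitivity cannot be dropped

Let $M=S^1\times S^1$, with coordinates $(x,\theta)$. Choose disjoint closed intervals $I_n\subset S^1$. Choose nonzero bump functions $\rho_n\ge0$ and $\chi_n$, supported in the interior of $I_n$, with $\chi_n=1$ on the support of $\rho_n$. Choose integers $k_n\ge2$ with $\|\chi_n\|_{C^n}/k_n\to0$. For sufficiently small $\epsilon_n>0$, the function
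$$f=\sum_n\epsilon_n\rho_n(x)\cos(k_n\theta)$$
is smooth and satisfies $|f|<1$.

Let $E=M\times\mathfrak{su}(2)$, with an invariant scalar product, zero anchor and bracket $(2+f)[\cdot,\cdot]_{\mathfrak{su}(2)}$. Comparing norms of brackets shows that every autoequivalence covers a diffeomorphism preserving $f$. Conversely, every such diffeomorphism lifts trivially.

The diffeomorphisms $(x,\theta)\mapsto(x,\theta+2\pi\chi_n(x)/k_n)$ preserve $f$ and converge to the identity in $C^\infty$. Each permutes the components of $\{f>0\}$ nontrivially. Their lifts therefore cannot be joined to the identity in $\operatorname{Auteq}(E)$. This group is not locally path connected, so it is not a manifold in the $C^\infty$-topology.

The example also shows that the conclusion on stabilizers in Theorem 3.1 fails without a hypothesis on $a$.

## Appendix A Tame regularity of the isometry group

**Proposition A.1.** *Let $E$ be a vector bundle with scalar product over a compact manifold $M$. Then $\mathrm O(E)$ is a tamely regular Lie group. It acts smooth tamely on the sections of all tensor bundles built from $E$ and $TM$.*

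The case $E=0$ is the diffeomorphism group.

*Proof.* Let $\mathcal O$ be the manifold of triples $(p,q,F)$ with $F\colon E_p\to E_q$ an isometry, fibered over $M$ by $p$. Then $\mathrm O(E)$ is the open set of sections of $\mathcal O$ for which $p\mapsto q$ is a diffeomorphism. It is a tame manifold by [Ha, Thm II.2.3.1].

The group operations and the actions are built from nonlinear differential operators, composition, and inversion of diffeomorphisms. These are smooth tame by [Ha, II.2.2.6, II.2.2.7, II.2.3.3 and II.2.3.5].

Let $\gamma\in\mathcal P\mathfrak o(E)$, written locally as $X_t+\omega_t$. The inverse of its evolution is obtained by flowing the identity section along a time-dependent vector field $Z_\gamma$ on $\mathcal O$. In local trivializations the equations are
$$\dot q=X_t(q),\qquad\dot F=-\omega_t(q)F.$$
The second equation is linear, so solutions exist on $[0,1]$. They depend smoothly on $\gamma$ and stay in a fixed compact set when $\|\gamma\|_1$ is bounded.

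Embed $\mathcal O$ in a Euclidean space, cut off outside that compact set, and extend. We obtain a compactly supported field $Z$, linear in $\gamma$, with $\|Z\|_{C^k}\le C_k\|\gamma\|_k$. We claim that, for bounded $\|Z\|_{C^1}$, the derivatives of its flow $z$ satisfy
$$|\partial^kz|\le C_k(1+\|Z\|_{C^k})\qquad(k\ge1).\tag{A.1}$$

For $k=1$ this is Gronwall's inequality. For $k\ge2$, the derivative $\partial_t\partial^kz$ equals $DZ(z)\partial^kz$ plus a sum of terms
$$D^lZ(z)\{\partial^{k_1}z,\dots,\partial^{k_l}z\},\qquad l\ge2,\quad k_i\ge1,\quad\sum k_i=k.$$
Put $n=1+\|Z\|_{C^k}$. Interpolation gives $1+\|Z\|_{C^i}\le Cn^{(i-1)/(k-1)}$ for $1\le i\le k$. Since $(l-1)+\sum(k_i-1)=k-1$, induction bounds each of these terms by $Cn$. Gronwall's inequality then gives (A.1).

Finally, apply (A.1) to $Z_{\gamma+s_1\eta_1+\dots+s_m\eta_m}$, treating $s\in[-1,1]^m$ as additional space variables with $\dot s=0$. This bounds the $C^k$-norm of the $m$-th derivative of the flow in the directions $\eta_1,\dots,\eta_m$ by
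$$C\Big(1+\|\gamma\|_{k+m}+\sum_i\|\eta_i\|_{k+m}\Big),$$
as long as $\gamma$ and the $\eta_i$ are bounded in $\|\cdot\|_1$. Hence all derivatives are tame. Composing with inversion shows that $\operatorname{ev}$ is smooth tame. ∎
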